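\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Fluid queues and Markov-modulated Brownian motion\\ in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stationary distribution of a fluid queue, or of a reflected
Markov-modulated Brownian motion, is obtained from one quadratic matrix
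equation. We show that the time-dependent distribution is obtained from a
number of such equations that is polylogarithmic in the horizon, the rates
and the accuracy. The reason is structural: for every model with $m$ phases,
the first passage matrices extend from the right half-plane to the sector
$|\arg s|<\pi/2+\pi/m$, and this angle is the best possible. We deduce an
explicit inversion formula, and a deterministic algorithm which computes the
transition probabilities to within $2^{-n}$ in time polynomial in $n$ and in
the binary length of the data.

With a second boundary, the corresponding problem is shown to be \#P-hard.
\end{abstract}

\section{Introduction}

We ask how much work is needed to compute the distribution of a fluid queue,
or of a reflected Markov-modulated Brownian motion (MMBM), at a given time.
Our answer is that, as long as there is a single boundary, the horizon, the
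rates and the accuracy count only through their logarithms.

An MMBM is a pair $\{Y(t),\varphi(t):t\ge0\}$, where the \emph{phase}
$\varphi$ is a Markov chain on $\MM=\{1,\dots,m\}$ with generator $Q$, and the
\emph{level} is
\[
Y(t)=Y(0)+\int_0^t\mu_{\varphi(u)}\ud u+\int_0^t\sigma_{\varphi(u)}\ud B(u),
\]
with $B$ a standard Brownian motion independent of $\varphi$. We write
$D=\diag(\mu_i)$ and $V=\diag(\sigma_i^2)$, and we allow variances to vanish;
the case $V=0$ is that of \emph{fluid} processes. The queue is the reflected
process
\[
W(t)=Y(t)-\min\Big(0,\inf_{u\le t}Y(u)\Big).
\]

The stationary distribution of $W$ was determined by Rogers~\cite{rogers94},
Asmussen~\cite{asmussen95}, and Karandikar and Kulkarni~\cite{kk95}, and it
was rederived for fluid queues by Ramaswami~\cite{ram99} with renewal
arguments. Latouche and Nguyen~\cite{ln15} then obtained MMBM as the limit of
fluid queues whose rates grow with a parameter $\lambda$, in order to carry
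over the techniques available for the latter, those for finite time among
them. For both classes, the stationary problem comes down to one quadratic
matrix equation, for which there are quadratically convergent algorithms.

The situation in finite time is much less satisfactory. Uniformization
(Sericola~\cite{sericola98}) uses series whose length is proportional to the
product of the horizon and the largest transition rate, so that its cost
explodes along the approximation of~\cite{ln15}. Replacing the horizon by an
Erlang variable~\cite{aau02,dl14}, or by a concentrated matrix-exponential
one~\cite{aght21}, gives errors which decrease as a power of the order of that
variable. Laplace transforms are known~\cite{ar04,bot05,ivanovs14}, and they
are routinely inverted by the rules of Abate and Whitt~\cite{aw06}. Deniskin
and Poloni~\cite{dp25} have recently proved error bounds for such rules in the
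case of the first return time of a fluid queue; their analysis involves the
uniformization rate. The difficulty is a real one. The distribution has
fronts, which travel at the speeds $\mu_i$ or at averages of these over groups
of fast phases, and the fronts may be arbitrarily sharp. We know of no earlier
method whose cost is proved to be polynomial in the logarithms of the data and
of the error.

In Section~\ref{sec:passage}, we prove that the transforms of first passage
times extend to the sector $|\arg s|<\pi/2+\pi/m$, whatever the parameters
(Theorem~\ref{t:sector}). It follows that the first return time distribution
of a fluid queue is given, to within $\eps$, by $O(m\log(1/\eps))$ Riccati
equations, at points which depend on $m$, $\eps$ and the horizon only. In
Section~\ref{sec:time}, we deal with the fronts by dilating time and level
together, and we obtain a formula for the distribution of $W(t)$ which is free
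of fast oscillations. This leads in Section~\ref{sec:comp} to our main result,
Theorem~\ref{t:poly}: the transition probabilities of $(W,\varphi)$ are
computable in polynomial time. We show in Section~\ref{sec:hard} that a second
boundary makes the problem \#P-hard.

Our argument combines two known ideas. The first is that the numerical range
of a finite generator lies in a sector. This refines the eigenvalue bound of
Dmitriev and Dynkin~\cite{dd46} and comes from the decomposition of a chain
into cycles; see Landim and Xu~\cite{lx15}, and Ohga \emph{et
al.}~\cite{oik23} or Jia~\cite{jia26} for the sharp angle. The second is
complex scaling, as used by Aguilar and Combes~\cite{ac71} for Schr\"odinger
operators. The closest precedent for Theorem~\ref{t:sector} is in the scalar
case: Rogers~\cite{rogers83} and Kwa\'snicki~\cite{kwasnicki19} continue the
Wiener--Hopf factors of L\'evy processes with completely monotone jumps to a
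slit plane. Deforming the Bromwich contour is due to Talbot~\cite{talbot79},
and transforms in several variables are inverted, by a different method, in
Choudhury \emph{et al.}~\cite{clw94}.

\section{First passage matrices}\label{sec:passage}

Throughout, $\iu$ is the imaginary unit and $C$ is an absolute constant, which
may change from one occurrence to the next.

\begin{ass}
The generator $Q$ is irreducible, with $m\ge2$ and stationary distribution
$\boldsymbol\alpha$. No condition is imposed on the mean drift.
\end{ass}

We use on $\mathbb C^m$ the inner product
$\langle f,g\rangle=\sum_i\alpha_if_i\bar g_i$, and $\|\cdot\|$ denotes the
corresponding norms of vectors and matrices. The \emph{angle} of $Q$ is the
largest $\vartheta\in[0,\pi/2]$ such that
\begin{equation}\label{e:angle}
\re e^{-\iu\beta}\langle Qf,f\rangle\le0
\qquad\text{for all $f$ and all $|\beta|\le\vartheta$.}
\end{equation}
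The next lemma is known~\cite{lx15,oik23,jia26}; we recall its short proof.

\begin{lem}\label{l:angle}
One has $\vartheta\ge\pi/m$, and $\vartheta=\pi/2$ if $Q$ is reversible. The
angle of $Q_1\otimes I+I\otimes Q_2$ is at least the smaller of the angles of
$Q_1$ and $Q_2$.
\end{lem}

\begin{proof}
The flow $\alpha_iq_{ij}$, $i\ne j$, is balanced at every vertex, so it is a
positive combination of unit flows around simple cycles. Hence
$-\langle Qf,f\rangle=\sum_{i\ne j}\alpha_iq_{ij}(f_i-f_j)\bar f_i$ is a
positive combination of sums $\sum_k(g_k-g_{k+1})\bar g_k$, with indices taken
modulo some $l\le m$. By the discrete Fourier transform, such a sum is a
nonnegative combination of the numbers $1-e^{2\pi\iu r/l}$, $0<r<l$, whose
arguments are at most $\pi/2-\pi/l$ in absolute value. If $Q$ is reversible,
$\langle Qf,f\rangle$ is real. Finally, the form of a Kronecker sum is a
positive combination of values of the forms of its two terms.
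\end{proof}

We say that $\beta$ is \emph{admissible} for $s\in\mathbb C$ if
$|\beta|<\vartheta$ and $\re(e^{-\iu\beta}s)>0$. The admissible values form an
open interval, which is not empty precisely when $s$ belongs to
\[
\Sigma=\{s\ne0:|\arg s|<\pi/2+\vartheta\}.
\]
A matrix is \emph{$\beta$-stable} if $\re(e^{-\iu\beta}z)<0$ for all its
eigenvalues $z$.

First passage transforms are solutions of
\begin{equation}\label{e:ode}
\tfrac12Vu''+Du'+(Q-sI)u=0 .
\end{equation}
We follow these solutions along a complex ray: $v(r)=u(e^{-\iu\beta}r)$
satisfies
\begin{equation}\label{e:rotated}
\tfrac12e^{\iu\beta}Vv''+Dv'+e^{-\iu\beta}(Q-sI)v=0 .
\end{equation}
The drift term, which has no dissipation to spare, is left untouched, and the
rotation is absorbed by the other terms. For $\beta=0$, the following
inequality is the usual energy estimate of linear transport theory.

\begin{lem}\label{l:energy}
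Let $\beta$ be admissible for $s$, let $\rho=\re(e^{-\iu\beta}s)$, and let $v$
be a smooth solution of~\eqref{e:rotated}. The function
$\mathcal E=-\re\langle e^{\iu\beta}Vv'+Dv,v\rangle$ satisfies
\[
-\mathcal E'\ge2\rho\|v\|^2+\cos\beta\,\langle Vv',v'\rangle .
\]
\end{lem}

\begin{proof}
As $\re\langle Dv,v'\rangle=\re\langle Dv',v\rangle$, we have
\begin{align*}
-\mathcal E'&=\re\langle e^{\iu\beta}Vv''+2Dv',v\rangle
  +\cos\beta\,\langle Vv',v'\rangle\\
&=2\re e^{-\iu\beta}\langle(sI-Q)v,v\rangle+\cos\beta\,\langle Vv',v'\rangle,
\end{align*}
and we conclude by~\eqref{e:angle}.
\end{proof}

Let $\MM_\downarrow$ be the set of phases with $\sigma_i>0$ or $\mu_i<0$, and
$\MM_\uparrow$ the set of those with $\sigma_i>0$ or $\mu_i>0$. With
$\tau=\inf\{t:Y(t)<0\}$, define for $\re s>0$ and $x\ge0$
\[
\Phi_{ij}(s,x)=\E[e^{-s\tau};\ \tau<\infty,\ \varphi(\tau)=j\mid
Y(0)=x,\varphi(0)=i],\qquad i\in\MM,\ j\in\MM_\downarrow .
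\]
If $V=0$, we denote by $\|X\|_{\rm f}$ the operator norm of a matrix $X$ with
rows in $\MM_\uparrow$ and columns in $\MM_\downarrow$, when both sets carry
the Euclidean norm with weights $\alpha_i|\mu_i|$.

\begin{thm}\label{t:sector}
There exist matrix functions $\Pi(s)$ and $U(s)$, holomorphic on $\Sigma$,
such that $\Phi(s,x)=\Pi(s)e^{U(s)x}$ for $\re s>0$. They have the following
properties.
\begin{enumerate}
\item[(a)] For $s\in\Sigma$, the rows of $\Pi$ indexed by $\MM_\downarrow$
form the identity matrix,
\begin{equation}\label{e:quad}
\tfrac12V\Pi U^2+D\Pi U+(Q-sI)\Pi=0,
\end{equation}
and $U$ is $\beta$-stable for every $\beta$ admissible for $s$.
\item[(b)] If $V=0$, the first return matrix $\Psi(s)$, made up of the rows of
$\Pi(s)$ indexed by $\MM_\uparrow$, satisfies $\|\Psi(s)\|_{\rm f}\le1$ on the
whole of $\Sigma$.
\item[(c)] For every $m$, there is a model with $m$ phases for which $U$ has a
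branch point on the ray $\arg s=\pi/2+\pi/m$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\beta$ be admissible for $s$. By~\eqref{e:angle}, every principal
submatrix of $Q-sI$ is nonsingular. We may thus eliminate from~\eqref{e:ode}
the components with $\sigma_i=\mu_i=0$. The remaining components, together
with the derivatives $u_i'$ for $\sigma_i>0$, form a vector $w$ of size
$d=|\MM_\downarrow|+|\MM_\uparrow|$, and~\eqref{e:ode} is equivalent to a
system $w'=A(s)w$, with $A$ holomorphic on $\Sigma$.

No eigenvalue $z$ of $A(s)$ satisfies $\re(e^{-\iu\beta}z)=0$. Otherwise,
\eqref{e:rotated} would have a nonzero solution $e^{\iu\omega r}f$ with
$\omega$ real; its energy $\mathcal E$ would be constant, in contradiction
with Lemma~\ref{l:energy}. Therefore $\mathbb C^d=\mathcal S\oplus\mathcal U$,
where $\mathcal S$ and $\mathcal U$ are the invariant subspaces of $A(s)$ for
which $v$ decays exponentially at $+\infty$ and at $-\infty$, respectively.

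If $w(0)\in\mathcal S$, then Lemma~\ref{l:energy} gives
\begin{equation}\label{e:E0}
\mathcal E(0)\ge2\rho\int_0^\infty\|v\|^2 .
\end{equation}
If in addition $u_i(0)=0$ for $i\in\MM_\downarrow$, then
$\mathcal E(0)=-\sum_{i\notin\MM_\downarrow}\alpha_i\mu_i|u_i(0)|^2\le0$, and
so $v=0$. The map $w(0)\mapsto(u_i(0))_{i\in\MM_\downarrow}$ is therefore
injective on $\mathcal S$, and $\dim\mathcal S\le|\MM_\downarrow|$. The same
argument on $(-\infty,0]$ gives $\dim\mathcal U\le|\MM_\uparrow|$. As the two
dimensions add up to $d$, the map is a bijection.

When $\beta$ runs over its interval, no eigenvalue crosses the dividing line,
so that $\mathcal S$ does not depend on $\beta$. It is the range of a Riesz
projector which is holomorphic in $s$. For
$f\in\mathbb C^{\MM_\downarrow}$, let $u$ be the solution with
$w(0)\in\mathcal S$ and boundary values $f$. Set $\Pi f=u(0)$, and let $U$ be
the restriction of $A(s)$ to $\mathcal S$, written in the coordinates $f$.
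Then $\Pi$ and $U$ are holomorphic on $\Sigma$, $u(x)=\Pi e^{Ux}f$, and (a)
follows.

If $\re s>0$, we may take $\beta=0$, and $u$ is bounded on $[0,\infty)$. By
It\^o's formula, $e^{-st}u_{\varphi(t)}(Y(t))$, stopped at $\tau$, is a
bounded martingale. On $\{\tau<\infty\}$ we have $Y(\tau)=0$ and
$\varphi(\tau)\in\MM_\downarrow$, whence $u(x)=\Phi(s,x)f$.

If $V=0$, then~\eqref{e:E0} implies that $\sum_i\alpha_i\mu_i|u_i(0)|^2\le0$,
which is (b).

For (c), take $V=I$, $D=0$, and let the phase move around a cycle of length
$m$ at unit rate. The generator has the eigenvalue $s_0=e^{2\pi\iu/m}-1$, of
argument $\pi/2+\pi/m$, and $U(s)$ multiplies the corresponding eigenvector by
$-\sqrt{2(s-s_0)}$.
\end{proof}

\begin{rem}
The sector does not depend on $D$ or on $V$. By Lemma~\ref{l:angle}, it is the
slit plane if $Q$ is reversible, and it does not shrink when independent
sources of the same size are superposed. The approximating fluid queues
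of~\cite{ln15} have for generator the Kronecker sum of $Q$ and of a reversible
generator, so that one sector serves for all values of $\lambda$.
\end{rem}

We use the following form of the inversion theorem. For $c>0$ and
$0<\gamma<\pi/2$, let $\mathcal C$ be the contour made up of the ray
$p=c+\iu e^{\iu\gamma}a$, $a\ge0$, and of its complex conjugate.

\begin{lem}\label{l:invert}
Let $g$ be real, bounded and right-continuous on $(0,\infty)$. If its Laplace
transform $\widehat g$ extends holomorphically, with at most polynomial
growth, to the closed region on the right of $\mathcal C$, then for $t>0$
\[
g(t)=\frac1\pi\re\Big\{e^{\iu\gamma}\int_0^\infty e^{pt}\,\widehat g(p)\ud a\Big\},
\qquad p=c+\iu e^{\iu\gamma}a .
\]
\end{lem}

\begin{proof}
For $k$ large enough, the transform $\widehat g(p)/p^k$ of the $k$-fold
primitive of $g$ is $O(|p|^{-2})$ in that region. Its Bromwich integral
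converges absolutely and may be deformed into an integral over $\mathcal C$,
where $e^{pt}$ decays exponentially. Differentiating $k$ times proves the
formula almost everywhere, hence everywhere by right-continuity.
\end{proof}

\begin{cor}\label{c:return}
Let $0<\vartheta_0\le\pi/2$ and $0<\eps\le\vartheta_0/10$. There are
$n\le C\vartheta_0^{-1}\log(1/\eps)$ nodes $z_k$ and weights $w_k$, depending
on $\vartheta_0$ and $\eps$ only, with the following property. For every fluid
process with angle at least $\vartheta_0$, and for every $t>0$, the matrix
\[
R_{ij}(t)=\P[\tau\le t,\ \varphi(\tau)=j\mid Y(0)=0,\varphi(0)=i],
\qquad i\in\MM_\uparrow,\ j\in\MM_\downarrow,
\]
satisfies $\big\|R(t)-\re\sum_{k=1}^nw_k\Psi(z_k/t)\big\|_{\rm f}\le\eps$. For
models with $m$ phases, one may take $\vartheta_0=\pi/m$.
\end{cor}

\begin{proof}
The transform of $R$ is $\Psi(s)/s$. Set $L=\log(1/\eps)$ and
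$\gamma=\vartheta_0/2$. By Lemma~\ref{l:invert} with $c=L/t$,
\[
R(t)=\frac1\pi\re\Big\{e^{\iu\gamma}\int_0^\infty\frac{e^z}{z}\,\Psi(z/t)\ud a\Big\},
\qquad z=L+\iu e^{\iu\gamma}a .
\]
On the ray, $\re(e^{-\iu\gamma}z)=L\cos\gamma\ge L/\sqrt2$. By
Theorem~\ref{t:sector}(b), the part $a>3L/\sin\gamma$ contributes at most
$2e^{-2L}/(L\sin\gamma)\le\eps/2$. Divide the remainder into
$O(1/\vartheta_0)$ intervals of length at most $L/2$. On the disc of radius
$L/2$ around the midpoint of each, $\re(e^{-\iu\gamma}z)\ge L/5$, so the
integrand is holomorphic and has norm at most $5e^{3L/2}/L$. Comparison with
the Taylor polynomial of degree $2k-1$ shows that Gauss' rule with $k$ points
has an error of at most $10\cdot4^{-k}e^{3L/2}$ on each interval. As
$1/\vartheta_0\le e^L$, it suffices to take $k=O(L)$.
\end{proof}

\section{Time-dependent distribution}\label{sec:time}

We turn to the reflected process, and to the matrix
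\[
F_{ij}(t,x,y)=\P[W(t)\le y,\ \varphi(t)=j\mid W(0)=x,\varphi(0)=i].
\]

\begin{ass}\label{a:pos}
In this section, all variances are positive. The restriction is lifted in
Section~\ref{sec:comp}.
\end{ass}

Under this assumption $\Pi=I$, and~\eqref{e:quad} is the quadratic equation
of~\cite{ln15} with $Q$ replaced by $Q-sI$. Define $K=(VU+2D)V^{-1}$. Direct
multiplication gives
\begin{equation}\label{e:factor}
\tfrac12Vz^2+Dz+Q-sI=\tfrac12(zI+K)V(zI-U).
\end{equation}
The $2m$ roots of the determinant of~\eqref{e:factor} are the eigenvalues of
$A(s)$, and $U$ accounts for all those with $\re(e^{-\iu\beta}z)\le0$. Hence
$K$ too is $\beta$-stable for every admissible $\beta$, and the Sylvester
equation
\begin{equation}\label{e:Lambda}
U\Lambda+\Lambda K=-2V^{-1}
\end{equation}
has a unique solution $\Lambda(s)$, holomorphic on $\Sigma$.

We need these statements in a quantitative form. Let $\kappa_0\ge2$ be an
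upper bound for $\|Q\|$, $\|D\|$, $\|V\|$ and $\|V^{-1}\|$. The proof of the
next lemma is a computation based on Lemma~\ref{l:energy}, and is given in
Appendix~\ref{app:bounds}.

\begin{lem}\label{l:bounds}
Let $\beta$ be admissible for $s$, with $|\beta|\le\pi/6$ and
$\re(e^{-\iu\beta}s)\ge1/4$, and write $k=\kappa_0+|s|$. For $X=U$ and for
$X=K$,
\[
\|X\|\le13k^4,\qquad
\|\exp(re^{-\iu\beta}X)\|^2\le28k^6\exp\big(-r/(28k^5)\big)\quad\text{for $r\ge0$.}
\]
\end{lem}

The transform of $F$ with respect to time is available in various forms, see
Ivanovs~\cite{ivanovs14} for instance. We verify the one that we use.

\begin{lem}\label{l:transform}
For $\re s>0$ and $x,y\ge0$,
\begin{equation}\label{e:transform}
\int_0^\infty e^{-st}F(t,x,y)\ud t=U^{-1}e^{Ux}\Lambda e^{Ky}+\eta(y-x),
\end{equation}
where $\eta(z)=-U^{-1}e^{-Uz}\Lambda$ for $z\le0$, and
$\eta(z)=(sI-Q)^{-1}+\Lambda K^{-1}e^{Kz}$ for $z\ge0$.
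\end{lem}

\begin{proof}
Denote by $u(x)$ the right-hand side. We have $sI-Q=\frac12KVU$
by~\eqref{e:factor}. Multiplying~\eqref{e:Lambda} by $U^{-1}$ on the left and
by $K^{-1}$ on the right, we find that the two expressions for $\eta(0)$
agree; both give $\eta'(0)=\Lambda$. Thus $u$ is bounded and continuously
differentiable, and $u'(0)=\Lambda e^{Ky}-\eta'(y)=0$.

The operator in~\eqref{e:ode} is
$\mathcal L=\frac12(\partial+K)V(\partial-U)$. It annihilates $e^{Ux}$, and it
annihilates $\Lambda e^{-Kx}$ because
$\frac12V(\partial-U)\Lambda e^{-Kx}=e^{-Kx}$ by~\eqref{e:Lambda}. Hence
$\mathcal Lu=-\ind_{\{x<y\}}I$ for $x\ne y$. Since $u'$ is Lipschitz and $W$
spends no time at the level $y$, It\^o's formula applies to
$e^{-st}u_{\varphi(t),j}(W(t))$. The reflection term vanishes, and we
obtain~\eqref{e:transform} by taking expectations and letting $t\to\infty$.
\end{proof}

One cannot invert~\eqref{e:transform} as in Corollary~\ref{c:return}. When
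$\re s<0$, the matrices $e^{Ux}$ and $e^{Ky}$ are under control only if the
levels are rotated as well; for real levels they may be huge, and this is how
the fronts show up. We therefore let the levels vary along a ray and take a
second transform,
\[
H(s,q)=\int_0^\infty\!\!\int_0^\infty e^{-st-q\zeta}F(t,\zeta x,\zeta y)\ud t\ud\zeta .
\]
By Lemma~\ref{l:transform}, for $\re s>0$ and $\re q>0$,
\begin{equation}\label{e:H}
H=U^{-1}Z+
\begin{cases}
-U^{-1}\big(qI-(x-y)U\big)^{-1}\Lambda&\text{if $y\le x$,}\\[2pt]
q^{-1}(sI-Q)^{-1}+\Lambda K^{-1}\big(qI-(y-x)K\big)^{-1}&\text{if $y>x$,}
\end{cases}
\end{equation}
where $Z$ is the solution of
\begin{equation}\label{e:Z}
qZ-xUZ-yZK=\Lambda .
\end{equation}
No matrix exponential is left: $H$ is evaluated by solving one quadratic
equation and a few linear ones.

\begin{lem}\label{l:H}
Formula~\eqref{e:H} defines a holomorphic function on the set of pairs $(s,q)$
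which have a common admissible $\beta$. If moreover $|\beta|\le\pi/6$, and
$\re(e^{-\iu\beta}s)$ and $\re(e^{-\iu\beta}q)$ are at least $1/4$, then $H$,
the inverse matrices in~\eqref{e:H}, and the inverses of the linear operators
in~\eqref{e:Lambda} and~\eqref{e:Z} all have norm at most $(\kappa_0+|s|)^C$.
\end{lem}

\begin{proof}
All the inverses exist, by the $\beta$-stability of $U$ and $K$ and
by~\eqref{e:angle}, and this proves the first claim. With
$\xi=e^{-\iu\beta}$, the solution of~\eqref{e:Z} is
\[
Z=\xi\int_0^\infty e^{-r\xi q}\,e^{r\xi xU}\Lambda\,e^{r\xi yK}\ud r,
\]
and the other inverses which involve $U$ or $K$ have similar representations.
They are bounded by means of Lemma~\ref{l:bounds}. Finally, $|q|^{-1}\le4$,
and $\|(sI-Q)^{-1}\|\le4$ by~\eqref{e:angle}.
\end{proof}

By a change of time unit, it is enough to consider $F(1,x,y)$. Let $N$ be an
independent standard normal variable and let $0<\delta<1$. We define
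\[
G(r)=\E\big[F\big(r-\delta N,(r+\delta N)x,(r+\delta N)y\big);\ \delta|N|<r\big],
\]
so that $G(1)$ is an average of $F$ over a window of width $\delta$ around
$(1,x,y)$. The point of the next theorem is that the sectors in which the
integrand is holomorphic depend neither on $\delta$ nor on the data. This will
allow us to take $\delta$ exponentially small.

\begin{thm}\label{t:formula}
Let $0<\gamma\le\vartheta/8$, and define
\[
J(a,b)=e^{\,p-2\delta^2\omega^2}H\Big(\frac p2-\iu\omega,\ \frac p2+\iu\omega\Big),
\qquad p=1+\iu e^{\iu\gamma}a,\quad\omega=e^{2\iu\gamma}b .
\]
Then
\begin{equation}\label{e:formula}
G(1)=\frac1{2\pi^2}\re\Big\{e^{3\iu\gamma}\int_0^\infty\!\!\int_{-\infty}^\infty J(a,b)\ud b\ud a\Big\}.
\end{equation}
Furthermore, $J$ is holomorphic for $|\arg a|\le\gamma/2$ and
$|\arg(\pm b)|\le\gamma/2$, and there
\begin{equation}\label{e:Jbound}
\|J(a,b)\|\le(\kappa_0+|a|+|b|)^C\exp\big(-\gamma|a|/4-\delta^2|b|^2\big).
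\end{equation}
\end{thm}

\begin{proof}
We proceed in three steps. First, the change of variables $t=r-u/2$,
$\zeta=r+u/2$ gives, for $\re p>0$,
\[
\widehat G(p)=\int_0^\infty\!\!\int_0^\infty e^{-p(t+\zeta)/2}
F(t,\zeta x,\zeta y)\,\phi(\zeta-t)\ud t\ud\zeta,
\]
where $\phi(u)=\frac1{2\pi}\int e^{-\iu\omega u-2\delta^2\omega^2}\ud\omega$
is the density of $2\delta N$. By Fubini's theorem, $\widehat G=\widehat G_0$,
with
\[
\widehat G_\beta(p)=\frac1{2\pi}\int_{e^{\iu\beta}\mathbb R}
H\Big(\frac p2-\iu\omega,\ \frac p2+\iu\omega\Big)e^{-2\delta^2\omega^2}\ud\omega .
\]

Next, let $|\beta|\le2\gamma$ and $\re(e^{-\iu\beta}p)>1/2$. For
$\omega\in e^{\iu\beta}\mathbb R$, both arguments of $H$ satisfy the
conditions of Lemma~\ref{l:H}, and $\re\omega^2\ge|\omega|^2/2$. Thus
$\widehat G_\beta$ is holomorphic on that half-plane, with polynomial growth.
For real $p\ge1$, these bounds hold for all $|\beta|\le2\gamma$ at once, and
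Cauchy's theorem shows that $\widehat G_\beta(p)=\widehat G_0(p)$. Therefore
$\widehat G_{2\gamma}$ and $\widehat G_{-2\gamma}$ continue $\widehat G$
analytically. As
\[
\re\big(e^{-2\iu\gamma}(1+\iu e^{\iu\gamma}a)\big)=\cos2\gamma+a\sin\gamma>1/2
\qquad\text{for $a\ge0$,}
\]
their half-planes cover the closed region on the right of the contour
$\mathcal C$ with $c=1$. Under Assumption~\ref{a:pos}, $W(t)$ has no atom for
$t>0$ (condition on the phase process), so that $F$ and $G$ are continuous.
Lemma~\ref{l:invert} now gives~\eqref{e:formula}.

Finally, for $a$ and $b$ in the stated sectors, take
$\beta=2\gamma+\arg(\pm b)$. Then $3\gamma/2\le\beta\le5\gamma/2<\pi/6$, the
number $e^{-\iu\beta}\omega$ is real, and
\begin{equation}\label{e:margin}
\re\Big(e^{-\iu\beta}\big(\tfrac p2\pm\iu\omega\big)\Big)
=\tfrac12\big(\cos\beta+|a|\sin(\beta-\gamma-\arg a)\big)\ge\tfrac{\sqrt3}4 .
\end{equation}
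So Lemma~\ref{l:H} applies. Moreover,
$\re p=1-|a|\sin(\gamma+\arg a)\le1-\gamma|a|/4$ and
$\re\omega^2=|b|^2\cos2\beta\ge|b|^2/2$, which proves~\eqref{e:Jbound}.
\end{proof}

\section{Computational procedure}\label{sec:comp}

From now on, the variances may vanish. We replace $(Q,D,V)$ by $(tQ,tD,tV)$,
which does not change the angle and brings the horizon to~$1$. After this
change, we define
\[
\kappa=2+x+y+\max_i\big(\alpha_i^{-1}+2|q_{ii}|+|\mu_i|+\sigma_i^2\big),
\]
and we note that $m\le\kappa$ and $\|Q\|\le2\max_i|q_{ii}|\le\kappa$. We set
$F(1,x,y)=0$ for $y<0$.

The procedure is the trapezoidal rule for~\eqref{e:formula}, in the variables
$\log a$ and $\log|b|$. Given $0<\eps<1/2$, take any $\gamma$ between $1/(3m)$
and $\vartheta/8$, and put
\[
L=\log(\kappa/\eps),\qquad\delta=e^{-C_1L},\qquad
h=\frac{\gamma}{C_2L},\qquad\ell=\Big\lceil\frac{C_2L}h\Big\rceil .
\]
With $J$ computed for the variance matrix $V+\delta^2I$, let
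\begin{equation}\label{e:rule}
\widetilde F=\frac{h^2}{2\pi^2}\re\Big\{e^{3\iu\gamma}\sum_{|k|,|l|\le\ell}
e^{(k+l)h}\big(J(e^{kh},e^{lh})+J(e^{kh},-e^{lh})\big)\Big\}.
\end{equation}
The sum has $O(\gamma^{-2}L^4)$ terms: this is $O(m^2L^4)$ in general, and
$O(L^4)$ with $\gamma=\vartheta/8$ if $Q$ is reversible.

\begin{thm}\label{t:rule}
For suitable absolute constants $C_1$ and $C_2$, one has entrywise
\begin{equation}\label{e:levy}
F(1,x,y-\eps)-\eps\le\widetilde F\le F(1,x,y+\eps)+\eps .
\end{equation}
\end{thm}

\begin{proof}
We first compare $G(1)$, for the modified variances, with $F$. Let $B'$ be
another independent Brownian motion, and let $W'$ be the reflection of
$Y+\delta B'$, started from $(1+\delta N)x$ instead of $x$. Then
\[
G_{ij}(1)=\P\big[\delta|N|<1,\ W'(1-\delta N)-\delta Ny\le y,\
\varphi(1-\delta N)=j\mid\varphi(0)=i\big].
\]
Write $\theta=\sqrt\delta$. The probability that $\delta|N|>\theta$ is at most
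$\delta$, and the probability that $\varphi$ jumps in $[1-\theta,1+\theta]$ is
at most $\kappa\theta$. If $\delta|N|\le\theta$, the Lipschitz property of the
reflection map shows that $|W'(1-\delta N)-\delta Ny-W(1)|$ is at most
\[
\Delta=\theta(x+y)+2\delta\sup_{u\le2}|B'(u)|
+2\sup_{|u-1|\le\theta}|Y(u)-Y(1-\theta)| .
\]
By Doob's inequality, $\E\Delta\le C\kappa\delta^{1/4}$, so that
$\P[\Delta>\eps]\le C\kappa\delta^{1/4}/\eps$. If $C_1$ is large enough, the
three probabilities add up to at most $\eps/2$, and
\[
F(1,x,y-\eps)-\eps/2\le G(1)\le F(1,x,y+\eps)+\eps/2 .
\]

It remains to bound the quadrature error. We may take
$\kappa_0=\kappa+\delta^{-2}$. The entries of a matrix $X$ are at most
$\sqrt\kappa\,\|X\|$ in modulus, and $1/\gamma\le3\kappa$. By
Theorem~\ref{t:formula}, the entries of $e^{u+w}J(e^u,\pm e^w)$ are
holomorphic for $|\im u|,|\im w|\le\gamma/2$, and they are bounded there by
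$Me^{-|\re u|-|\re w|}$, where $\log M\le C(1+C_1)L$.

Now, if $g$ is holomorphic for $|\im u|\le\gamma/2$ and
$|g(u)|\le e^{-|\re u|}$ in that strip, then
\[
\Big|\int_{-\infty}^\infty g(u)\ud u-h\sum_{|k|\le\ell}g(kh)\Big|
\le\frac4{e^{\pi\gamma/h}-1}+2e^{-\ell h}.
\]
The first term is the error of the untruncated rule
\cite[Theorem~5.1]{tw14}, and the second one bounds the omitted terms. We
apply this in each variable in turn, using $\int e^{-|u|}\ud u=2$ and
$h\sum_ke^{-|k|h}\le3$. As $\gamma/h=C_2L$ and $\ell h\ge C_2L$, the entries
of $\widetilde F-G(1)$ are at most $CMe^{-C_2L}$ in modulus, and this is less
than $\eps/2$ if $C_2$ is large enough.
\end{proof}

The tolerance on $y$ in~\eqref{e:levy} accounts for the atoms which $W(1)$ may
have. Their possible positions are known, and the next lemma, proved in
Appendix~\ref{app:atoms}, states that there is no concentration elsewhere.

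\begin{lem}\label{l:atoms}
Let $g\in(0,1]$ be a lower bound for the nonzero numbers among $\sigma_i^2$,
$|\mu_i|$ and $|\mu_i-\mu_j|$. If $W(0)=x$, and if the interval
$\mathcal I\subset(0,\infty)$ contains none of the points $x+\mu_j$, then
$\P[W(1)\in\mathcal I]\le\kappa^C|\mathcal I|/g$, for any initial phase.
\end{lem}

We now come to the main result. Running times are counted in bit operations.

\begin{thm}\label{t:poly}
There is a deterministic algorithm with the following property. Given an
irreducible generator $Q$, diagonal matrices $D$ and $V\ge0$, and numbers
$t>0$, $x\ge0$, $y\ge0$, all rational and written in binary, and given an
integer $n\ge1$, it computes every entry of $F(t,x,y)$ to within $2^{-n}$, in
time polynomial in $n$ and in the length of the data.
\end{thm}

\begin{proof}
Below, ``polynomial'' refers to $n$ and to the length of the data. Since
$\boldsymbol\alpha$ solves a rational linear system, $\log\kappa$ is
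polynomially bounded, and so is $\log(1/g)$. By Lemma~\ref{l:atoms}, we may
choose $\eps\le2^{-n-2}$, with $\log(1/\eps)$ polynomial, such that
$\P[y<W(1)\le y+2\eps]\le2^{-n-2}$. We apply Theorem~\ref{t:rule} at the level
$y+\eps$, with $\gamma=1/(3m)$; we may arrange for $\delta$ to be rational by
taking $\eps$ rational and $C_1$ an integer. The entries of $\widetilde F$ are
then within $2^{-n-1}$ of those of $F(1,x,y)$.

The sum~\eqref{e:rule} has polynomially many terms. Its nodes and weights are
elementary functions of the data, of modulus at most $e^{CL}$. It is therefore
enough to evaluate $H(s,q)$ at each node with polynomially many correct bits.
By~\eqref{e:margin}, the bound of Lemma~\ref{l:H} holds within distance $1/8$
of the node, and Cauchy's estimate allows us to round $s$ and $q$ to Gaussian
rationals of polynomial length. Write $k=\kappa_0+|s|$, so that $\log k=O(L)$.

To find $U(s)$, consider
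\[
A=\begin{bmatrix}0&I\\2V^{-1}(sI-Q)&-2V^{-1}D\end{bmatrix},
\qquad\text{for which}\qquad
A\begin{bmatrix}I\\U\end{bmatrix}=\begin{bmatrix}I\\U\end{bmatrix}U,
\]
where $V$ stands for the modified variance matrix. The characteristic
polynomial of $A$ is computed exactly in polynomial time. All the complex
roots of a polynomial with Gaussian rational coefficients, counted with
multiplicity, can be approximated to $b$ bits in time polynomial in $b$ and in
the length of the polynomial (Pan~\cite{pan02}). By Lemma~\ref{l:bounds}, the
roots have modulus at most $k^C$, and they are at distance at least $k^{-C}$
from the line $\re(e^{-\iu\beta}z)=0$. We may thus single out the eigenvalues
$z_1,\dots,z_m$ of $-K$, and compute $\chi(A)$, with
$\chi(z)=\prod_j(z-z_j)$, to any polynomial precision.

By the Cayley--Hamilton theorem, $\chi(A)$ vanishes on the invariant subspace
associated with the $z_j$, so that its range lies in the complementary
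invariant subspace, which is the graph of $U$. Hence
\[
\chi(A)=\begin{bmatrix}X\\UX\end{bmatrix},\qquad\text{with}\qquad
X\begin{bmatrix}I\\U\end{bmatrix}=\chi(U).
\]
Lemma~\ref{l:bounds} gives $\|(z_jI-U)^{-1}\|\le k^C$, and so the $m\times2m$
matrix $X$ has a right inverse of norm at most $k^{Cm}$. Consequently,
$U=(UX)X^*(XX^*)^{-1}$, where $X^*$ is the conjugate transpose, is recovered
with a loss of $O(mL)$ bits. Finally, $K$, $\Lambda$, $Z$ and $H$ are obtained
from a fixed number of products and of linear systems, and by
Lemma~\ref{l:H} each of these loses $O(L)$ bits only.
\end{proof}

In particular, the cost for the approximating queues of~\cite{ln15} is
polynomial in $\log\lambda$. The same observation allows us to add jumps.
Phase-type jumps of either sign are represented, as usual
\cite{asmussen95,breuer08}, by a set $\mathcal J$ of auxiliary phases in which
the level moves linearly: the process $(W^\circ,\varphi^\circ)$ with jumps is
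what remains of $(W,\varphi)$ once the time spent in $\mathcal J$ is deleted.

\begin{cor}\label{c:jumps}
For a reflected MMBM with phase-type jumps and rational data, one may compute
a matrix which satisfies~\eqref{e:levy}, with $\eps=2^{-n}$, in time
polynomial in $n$ and in the length of the data.
\end{cor}

\begin{proof}
Multiply by $M$ the rows of $Q$ and the drifts of the phases in $\mathcal J$;
this does not alter $(W^\circ,\varphi^\circ)$. Let $T$ be the time that the
original process spends in $\mathcal J$ before it has spent one unit of time
outside. Its mean is at most $\max_i|q_{ii}|$ times the largest row sum of
$(-Q_{\mathcal J\mathcal J})^{-1}$, a bound whose logarithm is polynomial.
Suppose that $T/M\le\theta$, and that there is neither a jump nor a change of
phase while the clock of $W^\circ$ is in $[1-\theta,1]$. Then the accelerated
process at time $1$ is in the state $(W^\circ(1-T/M),\varphi^\circ(1))$. As in
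the proof of Theorem~\ref{t:rule}, we may choose $\theta$, and then $M$, of
polynomial length and such that, with probability at least $1-\eps/2$, this is
the case and $|W^\circ(1-T/M)-W^\circ(1)|\le\eps$. It remains to apply
Theorem~\ref{t:poly} to the accelerated process.
\end{proof}

\begin{rem}
Finite-horizon ruin probabilities are covered as well. Reversing time on
$[0,t]$ gives
\[
\P\Big[\sup_{u\le t}Y(u)\le y\ \Big|\ Y(0)=0,\varphi(0)=i\Big]
=\alpha_i^{-1}\sum_j\alpha_jF^\dagger_{ji}(t,0,y),
\]
where $F^\dagger$ refers to the time-reversed generator, with the same $D$ and
$V$. Also, since the cost is polynomial in $n$, a probability $p>0$ is
obtained with a small \emph{relative} error at a cost polynomial in
$\log(1/p)$. We have not tried to optimize the exponents, and
Theorem~\ref{t:poly} relies on multiple precision: the behaviour
of~\eqref{e:rule} in fixed precision is not analysed here.
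\end{rem}

\section{A second boundary}\label{sec:hard}

It is natural to ask whether one may compute, in the same manner, the
probability that a finite buffer has not overflowed by time $t$. This is not
possible, unless every problem in \#P has a polynomial-time solution.

\begin{thm}\label{t:hard}
It is \#P-hard to compute
\[
P=\P\Big[\sup_{u\le t}W(u)\le1,\ \varphi(t)=j\ \Big|\ W(0)=0,\varphi(0)=i\Big]
\]
to within $2^{-n}$, with the data in binary and $n$ in unary, even if $V=0$.
\end{thm}

\begin{proof}
Dyer and Frieze~\cite{df88} prove that it is \#P-hard to compute the volume of
the intersection of the unit cube with a half-space $\sum_ka_kz_k\le c$, where
$a_1,\dots,a_N$ and $c$ are positive integers. The same is then true of the
volume $v$ of
\[
\{u\in\mathbb R^N:\ 0\le u_k\le a_k,\ u_1+\dots+u_N\le c\}.
\]
By inclusion and exclusion,
$N!\,v=\sum_{S\subset\{1,\dots,N\}}(-1)^{|S|}(c-\sum_{k\in S}a_k)_+^N$ is an
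integer.

Consider the fluid queue whose phase visits $1,1',2,2',\dots,N,N',0$ in cyclic
order. Unprimed phases are left at the rate $\nu\le1$, and primed ones at the
rate $M$. The drift is $1/a_k$ in phase $k$, $-M^2$ in the primed phases, and
$-1$ in phase~$0$. We take $i=1$, $j=0$ and $t=c$. Denote by
$T_1,\dots,T_{N+1}$ the first sojourn times in $1,\dots,N,0$, and by
$S_1,\dots,S_N$ those in the primed phases. The event
\[
\mathcal A=\{T_k\le a_k\text{ for $k\le N$},\quad
T_1+\dots+T_N\le c<T_1+\dots+T_{N+1}\}
\]
has probability $\nu^Ne^{-\nu c}v$. Let us exclude the following three events:
\begin{itemize}
\item $T_1+\dots+T_{N+1}\le c$, of probability at most $(\nu c)^{N+1}$;
\item $c-\sum_kS_k<T_1+\dots+T_N\le c$, of probability at most $\nu N/M$;
\item $M^2S_k<1$ for some $k$, of probability at most $N/M$.
\end{itemize}
Then $\varphi(c)=0$ if and only if $T_1+\dots+T_N\le c$. Moreover, as long as
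there has been no overflow, every primed phase empties the buffer, so that an
overflow occurs in phase $k$ if and only if $T_k>a_k$. The event which defines
$P$ therefore coincides with $\mathcal A$, and
\[
|P-\nu^Ne^{-\nu c}v|\le(\nu c)^{N+1}+2N/M .
\]
Choose $\nu=1/(16N!\,c^{N+1})$, the smallest $n$ such that
$2^{-n}\le\nu^N/(16N!)$, and $M=2^{n+1}N$. The data have polynomial length,
and so has $n$ in unary. If $|\widetilde P-P|\le2^{-n}$, then, since
$e^{\nu c}<2$, the number $N!\,\nu^{-N}e^{\nu c}\widetilde P$ is within $3/8$
of the integer $N!\,v$, which it determines.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{l:bounds}}\label{app:bounds}

Let $v(r)=\exp(re^{-\iu\beta}U)f$. This is a solution of~\eqref{e:rotated}
which decays exponentially. As $\rho\ge1/4$ and $\cos\beta\ge1/2$,
Lemma~\ref{l:energy} gives
\begin{equation}\label{e:decay}
-\mathcal E'\ge\tfrac12\|v\|^2+\tfrac1{2k}\|v'\|^2 ,
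\end{equation}
so that
\begin{equation}\label{e:H1}
\|v(r)\|^2\le2\int_r^\infty\|v\|\,\|v'\|
\le\int_r^\infty\big(\|v\|^2+\|v'\|^2\big)\le2k\,\mathcal E(r).
\end{equation}
In the other direction, by the definition of $\mathcal E$,
\begin{equation}\label{e:upper}
\mathcal E(r)\le k(\|U\|+1)\|v(r)\|^2 .
\end{equation}
Equation~\eqref{e:rotated} implies that $\|v''\|\le2k^2(\|v\|+\|v'\|)$.
Therefore,
\[
\|Uf\|^2=\|v'(0)\|^2\le2\int_0^\infty\|v'\|\,\|v''\|
\le6k^2\int_0^\infty\big(\|v\|^2+\|v'\|^2\big)\le12k^4(\|U\|+1)\|f\|^2,
\]
by~\eqref{e:H1} and~\eqref{e:upper}. Hence $\|U\|^2\le12k^4(\|U\|+1)$, and
$\|U\|\le13k^4$. Now~\eqref{e:upper} gives $\mathcal E\le14k^5\|v\|^2$,
and~\eqref{e:decay} gives $-\mathcal E'\ge\mathcal E/(28k^5)$. Using
\eqref{e:H1} once more, we obtain
\[
\|v(r)\|^2\le2k\,\mathcal E(0)e^{-r/(28k^5)}\le28k^6e^{-r/(28k^5)}\|f\|^2 .
\]

We have only used the fact that $U$ is a $\beta$-stable solution of the
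quadratic equation. It follows from $KV=VU+2D$ and $sI-Q=\frac12KVU$ that
$\frac12K^2V-KD+Q-sI=0$. Taking adjoints for $\langle\cdot,\cdot\rangle$, we
see that $K^\dagger$ is a $(-\beta)$-stable solution of the quadratic equation
with data $(Q^\dagger,-D,V,\bar s)$. The time-reversed generator $Q^\dagger$
has the same stationary distribution, norm and angle as $Q$, and the bounds
for $K$ follow. \qed

\section{Proof of Lemma~\ref{l:atoms}}\label{app:atoms}

A reflected Brownian motion with drift $\mu$ and variance $\sigma^2>0$,
started from $w$, exceeds the level $z$ at time $u$ with probability
\[
\mathcal N\Big(\frac{-z+w+\mu u}{\sigma\sqrt u}\Big)
+e^{2\mu z/\sigma^2}\mathcal N\Big(\frac{-z-w-\mu u}{\sigma\sqrt u}\Big),
\]
where $\mathcal N$ is the standard normal distribution
function~\cite{harrison85}. By differentiation, its density is at most
$1/(\sigma\sqrt u)+2|\mu|/\sigma^2$. For the parameters of our model, and for
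$u\le1$, this is at most $3\kappa/(g\sqrt u)$.

Say that two phases have the same \emph{type} if they have the same drift and
the same variance. Let $T$ be the last time in $(0,1]$ at which the type
changes, with $T=0$ if there is none. On $(0,1)$, $T$ has a density bounded by
$\kappa$. We distinguish three cases.

\paragraph{Case 1:} the final type has a positive variance. Conditioning on
the phase process and on $W(T)$, we find that the contribution to
$\P[W(1)\in\mathcal I]$ is at most
\[
(3\kappa|\mathcal I|/g)\,\E(1-T)^{-1/2}\le3\kappa(1+2\kappa)|\mathcal I|/g .
\]

\paragraph{Case 2:} the final type is $(\mu,0)$ and $T=0$. Then
$W(1)=(x+\mu)_+$ is not in $\mathcal I$.

\paragraph{Case 3:} the final type is $(\mu,0)$ and $T>0$. Write
$\Xi(u)=W(u)+\mu(1-u)$. As $W(1)=\Xi(T)_+$, the event $W(1)\in\mathcal I$
requires a transition, out of a phase of another type, at a time when
$\Xi\in\mathcal I$. Its probability is at most
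\[
\kappa\,\E\int_0^1
\ind_{\{\Xi(u)\in\mathcal I,\ \varphi(u)\text{ is not of type }(\mu,0)\}}\ud u .
\]
Condition on the phase process. A sojourn in a phase with positive variance
contributes at most $6\kappa|\mathcal I|/g$ to the expected integral, by the
bound on the density. During a sojourn in a phase of type $(\mu_i,0)$, with
$\mu_i\ne\mu$, the function $\Xi$ consists of at most two linear pieces: one
has slope $\mu_i-\mu$, and the other, on which $W=0$, has slope $-\mu$. If
$\mu=0$, the second piece is identically zero and avoids $\mathcal I$. Such a
sojourn thus contributes at most $2|\mathcal I|/g$. The expected number of
sojourns is at most $1+\kappa$, and there are at most $m\le\kappa$ values of
$\mu$. The lemma follows. \qed

\end{document}
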